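\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Matroids That Admit Near-Optimal\\ Secretary Algorithms and Prophet Inequalities}
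\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{matroid secretary problem}, an independent set of a known $n$-element matroid must be chosen online as the weights are revealed in random order. \cite{GHKQ25} gives a $(1-O(\sqrt{\log(n)/k}))$-competitive algorithm for $k$-fold matroid unions, and asks which constraints admit ratio $1-o(1)$. We answer this question for matroids, up to polynomial and logarithmic factors. The same ratio holds whenever the matroid is approximately described by capacity constraints of which at most $n^{b/k}$ have capacity at most $b$, and none has capacity below $k$. Conversely, \emph{every} $(1-\eps)$-competitive algorithm yields such a description with $k = \Omega((\eps\log^2 n)^{-1/11})$.

For prophet inequalities our characterization has no dependence on $n$: ratio $1-o(1)$ is achievable if and only if no restriction has a minor that is a direct sum of parallel pairs, linearly many in its rank. The two characterizations define different classes of matroids.
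\end{abstract}

\section{Introduction}

An instance of the matroid secretary problem consists of a known matroid $\calM \subseteq 2^N$ on $N \coloneqq [n]$ and unknown non-negative weights. The elements reveal their weights one by one in uniformly random order. Each must be accepted or rejected on the spot, and the accepted set must stay in $\calM$. An algorithm is \emph{$\alpha$-competitive} if, for all weights, it collects at least an $\alpha$ fraction of the optimum in expectation.

The worst case over all matroids is now known to be $1/e$~\cite{Singla26,Huang26,ABHHMS26}, the ratio for a single choice~\cite{Dynkin63}. Many matroids are far easier. The $k$-uniform matroid admits ratio $1-O(1/\sqrt{k})$~\cite{Kleinberg05}, and Gujjar, Hua, Kleinberg, and Qiu~\cite{GHKQ25} obtain $1-O(\sqrt{\log(n)/k})$ for the $k$-fold union of any matroid. They ask which feasibility constraints admit ratio $1-o(1)$. The same question was raised for prophet inequalities in~\cite{AGPRWWZ25}. Those works test particular candidate conditions. We give conditions that are both necessary and sufficient, starting with the secretary problem. Write $\rho$ for the rank function of $\calM$.

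\begin{definition}[Succinct Matroid] \label{def:succinct}
A \emph{constraint} is a pair $(C,b)$ with $C \subseteq N$ and real \emph{capacity} $b \geq \rho(C)$. A set $S$ \emph{satisfies} it if $\abs{S \cap C} \leq b$. For real $k>0$, the matroid $\calM$ is \emph{$k$-succinct} if there is a list of constraints such that
\begin{enumerate}[label=(\roman*),topsep=4pt,itemsep=0pt]
\item all capacities are at least $k$, and for every $b$, at most $n^{b/k}$ constraints have capacity at most $b$;
\item every set $S$ satisfying all of the constraints has $\rho(S) \geq (1-1/k)\abs{S}$.
\end{enumerate}
\end{definition}

The $k$-fold union of a loopless matroid is $k$-succinct. By the matroid partition theorem~\cite{Edmonds65}, it is described exactly by giving capacity $jk$ to each rank-$j$ flat of the underlying matroid, and at most $n^j$ nonempty flats have rank at most $j$. This count is what drives the analysis in~\cite{GHKQ25}. Other $k$-succinct matroids include paving matroids of rank $k$, laminar matroids with capacities at least $k$, and graphs in which every edge has been subdivided into a path of length $k$. Our main result is that succinctness is sufficient for near-optimal selection, and that it is also necessary.

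\begin{theorem} \label{thm:secretary}
Let $\calM$ be a loopless matroid on $n \geq 2$ elements.
\begin{enumerate}[label=(\alph*),topsep=4pt,itemsep=0pt]
\item If $\calM$ is $k$-succinct, then it has a $(1-O(\sqrt{\log(n)/k}))$-competitive secretary algorithm.
\item If $\calM$ has a $(1-\eps)$-competitive secretary algorithm for some $\eps>0$, even just for weights in $\{0,1,2\}$, then it is $k$-succinct for $k = \Omega((\eps \log^2 n)^{-1/11})$.
\end{enumerate}
\end{theorem}

Thus a sequence of matroids admits ratio $1-n^{-\Omega(1)}$ if and only if it is $n^{\Omega(1)}$-succinct, and ratio $1-(\log n)^{-\omega(1)}$ if and only if it is $(\log n)^{\omega(1)}$-succinct. The theorem does not decide the case of losses that vanish more slowly than a fixed power of $1/\log n$. Some dependence on $n$ in part (a) is unavoidable (Remark~\ref{rem:padding}).

The idea behind part (b) is as follows. Put weight $2$ on a set $H$ and weight $1$ on a few random elements. A near-optimal algorithm must, with few exceptions, reject exactly those light elements that $H$ spans, and it must already do so near the start of the input. The set of elements it would reject after a short prefix therefore approximates the span of $H$, although it is determined by only a few nonzero weights. We show that such sets distinguish every substantially dependent set from every independent set. Majority votes among them then give the constraints.

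In a \emph{prophet inequality}, the weights are drawn independently from known distributions, and the benchmark is the expected optimum. The basic hard instance is a parallel pair, with one safe element and one risky element. We prove that many simultaneous copies of this instance are the only obstruction.

\begin{definition}[Pair Density] \label{def:pairs}
A \emph{pair system} consists of a set $A$ and distinct elements $e_1,f_1,\dots,e_m,f_m \notin A$, with $m \geq 1$, such that $A \cup \{e_1,\dots,e_m\} \in \calM$ and each $e_i$ is parallel to $f_i$ in the contraction $\calM/A$. The \emph{pair density} $\pi(\calM)$ is the maximum of $m/(\abs{A}+m)$ over all pair systems, or $0$ if there are none.
\end{definition}

In other words, a pair system is a direct sum of $m$ parallel pairs, occurring as a minor of a restriction of rank $\abs{A}+m$.

\begin{theorem} \label{thm:prophet}
Every loopless matroid $\calM$ has a $(1-O(\pi(\calM)^{1/6}))$-competitive prophet inequality, even if the order is chosen by an adversary who sees all weights and coins. No prophet inequality for $\calM$ has ratio above $1-\pi(\calM)/8$, even if the order is uniformly random.
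\end{theorem}

Hence a sequence of matroids admits $(1-o(1))$-competitive prophet inequalities if and only if its pair density tends to $0$, and the answer is the same for random and adversarial orders. We have not optimized the exponents in either theorem. Finally, the two problems do need different characterizations.

\begin{theorem} \label{thm:separation}
For infinitely many $n$, there is a loopless matroid on $n$ elements with pair density at most $5/n$ for which no secretary algorithm is $(1-1/1600)$-competitive.
\end{theorem}

\subsection{Related Work}

The closest works are~\cite{GHKQ25} and~\cite{AGPRWWZ25}. The latter proves a $(1-O(\sqrt{\log(k)/k}))$-competitive prophet inequality for $k$-fold unions. Near-optimal secretary algorithms are also known for paving matroids~\cite{HN20}. On these special classes our general bounds do not improve the known rates. On the negative side, large girth does not suffice in either model~\cite{AGPRWWZ25,BHKKMO25}, and being a union of $k$ different loopless matroids does not suffice for the secretary problem~\cite{GHKQ25}. The offline counterpart of these ratios is the correlation gap, which is bounded in terms of rank and girth in~\cite{HKLV23} and for $k$-fold unions in~\cite{CSZ24}.

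For general matroids, the optimal prophet ratio is $1/2$~\cite{KW12}. The matroid secretary conjecture of~\cite{BIK07} was proved by Singla~\cite{Singla26}, and the ratio $1/e$ by Huang~\cite{Huang26}; see also the merged paper~\cite{ABHHMS26}. The optimal ordinal ratio of a fixed matroid is the value of an exponentially large linear program~\cite{ABHM26,ABHHMS26}. We know of no earlier structural characterization of when either ratio is close to $1$.

Our proofs borrow several ideas. The marking stage in Section~\ref{sec:algorithm}, with its analysis in reverse time, follows the online packing algorithm of~\cite{KRTV14}. Section~\ref{sec:converse} combines the minimax theorem with sparse mixed strategies~\cite{LY94}, as in the proof that learnability implies sample compression~\cite{MY16}. Section~\ref{sec:prophet} uses the exchange directions of pipage rounding~\cite{CCPV11}, the link between second derivatives of expected rank and parallel classes~\cite{DRY11}, and greedy selection along a chain of minors~\cite{FSZ16}. The matroids in Section~\ref{sec:separation} are elementary split matroids~\cite{BKSYY23}.

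\section{Preliminaries}

\paragraph{Online Problems.}
Algorithms know $\calM$, see the identity and weight of each arrival, and may use unbounded computation. We write $\OPT$ for a max-weight independent set and $\ALG$ for the accepted set. The input matroid is loopless, since loops can be deleted in advance. Weights may be tied. (An algorithm that needs distinct weights can be run on weights in $\{0,1,2\}$ after an arbitrarily small perturbation.) In prophet inequalities the weights have finite means. All hidden constants are absolute.

\paragraph{Matroids.}
We use standard matroid theory; see~\cite{Schrijver03}. We write $\sigma(S)$ for the span of $S$ and $\nu(S) \coloneqq \abs{S}-\rho(S)$ for its \emph{nullity}. Two elements are \emph{parallel} if they form a circuit. We abbreviate $S \cup \{e\}$ and $S \setminus \{e\}$ to $S+e$ and $S-e$, write $x(S) = \sum_{e \in S} x_e$, and let $\one_S$ be the indicator vector of $S$. The convex hull of the independent sets is $P(\calM) = \{x \geq 0 : x(S) \leq \rho(S)\ \forall S\}$. The convex hull of the bases is the \emph{base polytope} $\{x : x(S) \leq \rho(S)\ \forall S,\ x(N) = \rho(N)\}$.

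\begin{definition}[Expected Nullity]
For $h \in [0,1]^N$, let $R(h)$ contain each $e$ independently with probability $h_e$, and let $G(h) \coloneqq \E[\nu(R(h))]$.
\end{definition}

Adding $i \notin S$ to $S$ raises the nullity by $1$ if $i \in \sigma(S)$ and leaves it unchanged otherwise. This gives the following.

\begin{fact} \label{fact:derivatives}
$G$ is multilinear and nondecreasing. Its derivative $\partial_i G(h) = \Pr[i \in \sigma(R(h)-i)]$ lies in $[0,1]$ and is nondecreasing in $h$. For $i \neq j$, $\partial_i\partial_j G(h)$ is the probability that $i$ and $j$ are parallel in $\calM/(R(h)-i-j)$.
\end{fact}

\paragraph{Concentration.}
We use the Chernoff bound in the following form.

\begin{fact} \label{fact:chernoff}
If $\E[x^Z] \leq e^{(x-1)\mu}$ for all $x \geq 1$, then $\Pr[Z > b] \leq \exp(-(b-\mu)^2/(2b))$ for all $b > \mu$. The hypothesis holds for $Z = \abs{S \cap C}$ if $y(C) \leq \mu$ and the random set $S$ satisfies $\Pr[Q \subseteq S] \leq \prod_{e \in Q} y_e$ for all $Q \subseteq N$.
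\end{fact}

\begin{theorem}[\cite{CVZ10}] \label{thm:swap}
For every matroid $\calM$ and $y \in P(\calM)$, there is a random $I \in \calM$ with marginals $y$ such that $\Pr[Q \subseteq I] \leq \prod_{e \in Q} y_e$ for all $Q \subseteq N$.
\end{theorem}

\paragraph{Two-Weight Instances.}
All of our hardness arguments use the following instances.

\begin{definition}[Mistakes]
For disjoint $H,L \subseteq N$, the \emph{instance $(H,L)$} has weight $2$ on $H$, weight $1$ on $L$, and weight $0$ elsewhere. A \emph{mistake} is an accepted element of $L \cap \sigma(H)$ or a rejected element of $L \setminus \sigma(H)$. Let
\[
\Delta(H,L) \quad \coloneqq \quad \{e \in L \setminus \sigma(H) : e \in \sigma((H \cup L) - e)\} \enspace .
\]
\end{definition}

\begin{lemma} \label{lem:mistakes}
On the instance $(H,L)$, the number of mistakes is at most $w(\OPT) - w(\ALG) + \abs{\Delta(H,L)}$.
\end{lemma}
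\begin{proof}
Let $L_{\rm in} = L \cap \sigma(H)$ and $L_{\rm out} = L \setminus \sigma(H)$. Each element of $L_{\rm out} \setminus \Delta(H,L)$ is a coloop of $H \cup L$, so
\[
w(\OPT) \quad = \quad \rho(H) + \rho(H \cup L) \quad \geq \quad 2\rho(H) + \abs{L_{\rm out}} - \abs{\Delta(H,L)} \enspace .
\]
Since $\abs{\ALG \cap H} + \abs{\ALG \cap L_{\rm in}} \leq \rho(H)$, we also have $w(\ALG) \leq 2\rho(H) - \abs{\ALG \cap L_{\rm in}} + \abs{\ALG \cap L_{\rm out}}$. Subtracting proves the lemma.
\end{proof}

\begin{corollary} \label{cor:pairs}
If $\calM$ has a $(1-\eps)$-competitive prophet inequality in random order, or a $(1-\eps)$-competitive secretary algorithm for weights in $\{0,1,2\}$, then $\eps \geq \pi(\calM)/8$.
\end{corollary}
\begin{proof}
Take a pair system. Let $L = \{e_1,\dots,e_m\}$, and let $H$ consist of $A$ together with each $f_i$ independently with probability $1/2$. The resulting weights are independent. We have $\Delta(H,L) = \emptyset$, and $e_i \in \sigma(H)$ if and only if $f_i \in H$. With probability $1/2$, $e_i$ arrives before $f_i$, and then it is a mistake with probability $1/2$. By Lemma~\ref{lem:mistakes}, $\E[w(\OPT)-w(\ALG)] \geq m/4$, whereas $w(\OPT) \leq 2(\abs{A}+m)$.
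\end{proof}

Finally, a sprinkling argument makes $\Delta(H,L)$ small.

\begin{lemma} \label{lem:sprinkle}
Let $J$ be a positive integer and let $a,d \in \mathbb{R}_+^N$ satisfy $a + Jd \leq \one_N$. Draw $l \in \{0,\dots,J-1\}$ and $U_e \in [0,1]$ for $e \in N$, uniformly and independently. Let
\[
H = \{e : U_e < a_e + l d_e\} \enspace , \qquad L = \{e : a_e + l d_e \leq U_e < a_e + (l+1) d_e\} \enspace .
\]
Then $\E[\abs{\Delta(H,L)}] \leq d(N)/J$.
\end{lemma}
\begin{proof}
Given $l$ and $(U_f)_{f \neq e}$, the event $e \in L$ has probability $d_e$. By Fact~\ref{fact:derivatives},
\[
\Pr[e \in \Delta(H,L) \mid l] \quad = \quad d_e \big(\partial_e G(a+(l+1)d) - \partial_e G(a+ld)\big) \enspace .
\]
The sum over $l$ telescopes to at most $d_e$.
\end{proof}

\section{Algorithm} \label{sec:algorithm}

This section proves Theorem~\ref{thm:secretary}(a). Fix a list of constraints as in Definition~\ref{def:succinct}. If $k > n$, then $N$ satisfies all of them and $\nu(N) < 1$, so we can accept everything. Assume therefore that $k \leq n$, and set
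\[
\eps = \sqrt{24\ln(n)/k} \enspace , \qquad n_0 = \lceil \eps n \rceil \enspace , \qquad B = \lceil 2\log_2 n \rceil \enspace , \qquad \theta = \eps/(B+1) \enspace .
\]
We have $\eps \geq 1/n$, and we may assume $\eps \leq 1/2$ because the claim is otherwise vacuous.

\paragraph{Explanation of the Algorithm.}
Algorithm~\ref{alg:main} has two stages. The first \emph{marks} a heavy set $Y$ that satisfies the constraints. Let $N_\tau$ be the set of the first $\tau$ arrivals. Let $S_\tau$ be a max-weight subset of $N_\tau$ subject to
\begin{equation} \label{eq:scaled}
\abs{S_\tau \cap C} \quad \leq \quad (1-\eps)\,\tau b/n \qquad \text{for every constraint } (C,b) \enspace ,
\end{equation}
with ties broken by a fixed order on sets. The $\tau$\textsuperscript{th} arrival is a candidate for marking if it lies in $S_\tau$.

The set $Y$ is only nearly independent, and its few dependencies could block its heaviest elements. The second stage prevents this. Let $w^*$ be the largest weight in $N_{n_0}$. An element has \emph{class} $0$ if its weight exceeds $w^*$, and class $c \in [B]$ if its weight lies in $(2^{-c}w^*, 2^{1-c}w^*]$. Lighter elements have no class. A marked element of class $c$ must pass through \emph{filters} $c, c-1, \dots, 0$. Each filter discards a small random fraction of its input and passes the rest greedily. The lighter elements that reach filter $c$ are already independent, so the number of conflicts there is controlled by the size of class $c$ alone.

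\begin{algorithm}[ht]
\caption{Secretary algorithm for a $k$-succinct matroid $\calM$.}
\label{alg:main}
$Y, I_0, \dots, I_B \gets \emptyset$\;
Reject the first $n_0$ arrivals\;
\For{$\tau = n_0+1, \dots, n$}{
  Let $e$ be the $\tau$\textsuperscript{th} arrival\;
  \If{$e \in S_\tau$ \emph{and} $Y+e$ \emph{satisfies all constraints}}{
    $Y \gets Y+e$\;
    \If{$e$ \emph{has a class} $c(e)$}{
      \For{$c = c(e), c(e)-1, \dots, 0$}{
        With probability $\theta$, reject $e$ and go to the next arrival\;
        If $I_c + e \notin \calM$, reject $e$ and go to the next arrival\;
        $I_c \gets I_c + e$\;
      }
      Accept $e$\;
    }
  }
}
\Return $\ALG = I_0$\;
\end{algorithm}

\paragraph{Analysis.}
The output $I_0$ is independent by construction. We bound the loss of each stage in turn.

\begin{lemma} \label{lem:marking}
$\E[w(Y)] \geq (1-O(\eps)) \cdot w(\OPT)$.
\end{lemma}
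\begin{proof}
For each integer $j \geq 1$, at most $n^{2j}$ constraints have capacity in $[jk,(j+1)k)$. Hence
\begin{equation} \label{eq:union}
\sum_{(C,b)} e^{-\eps^2 b/4} \quad = \quad \sum_{(C,b)} n^{-6b/k} \quad \leq \quad \sum_{j \geq 1} n^{-4j} \quad \leq \quad n^{-3} \enspace .
\end{equation}

Let $Y^*$ contain the $\tau$\textsuperscript{th} arrival whenever $\tau > n_0$ and that arrival lies in $S_\tau$. Condition on the arrivals after step $\tau$. This determines $S_\tau$ and which later arrivals lie in $Y^*$, and it leaves the $\tau$\textsuperscript{th} arrival uniform in $N_\tau$. By~\eqref{eq:scaled}, that arrival lies in $Y^* \cap C$ with conditional probability at most $(1-\eps)b/n$. Iterating gives $\E[x^{\abs{Y^* \cap C}}] \leq e^{(x-1)(1-\eps)b}$ for $x \geq 1$. By Fact~\ref{fact:chernoff} and~\eqref{eq:union}, $Y^*$ satisfies all constraints with probability at least $1-n^{-3}$, and in that case $Y = Y^*$. Since $w(N) \leq n \cdot w(\OPT)$, we get $\E[w(Y)] \geq \E[w(Y^*)] - n^{-2}w(\OPT)$.

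Next fix $\tau$, let $p = \tau/n$ and $\eps_\tau = \eps/\sqrt{p}$, and suppose $\eps_\tau < 1$. Form $O_\tau$ by keeping each element of $\OPT \cap N_\tau$ independently with probability $q = (1-\eps)(1-\eps_\tau)$. Then $\Pr[Q \subseteq O_\tau] \leq (pq)^{\abs{Q}}$ for all $Q$, and $\abs{\OPT \cap C} \leq b$. Fact~\ref{fact:chernoff} gives
\[
\Pr\big[\abs{O_\tau \cap C} > (1-\eps)pb\big] \quad \leq \quad e^{-\eps_\tau^2(1-\eps)pb/2} \quad \leq \quad e^{-\eps^2 b/4} \enspace .
\]
So $O_\tau$ obeys~\eqref{eq:scaled} with probability at least $1-n^{-3}$, and $\E[w(S_\tau)] \geq (p(1-\eps-\eps_\tau) - n^{-3})\,w(\OPT)$. This last bound is trivial when $\eps_\tau \geq 1$. Using $\sum_{\tau \leq n} \eps_\tau \leq 2\eps n$, we conclude that
\[
\E[w(Y^*)] \quad = \quad \sum_{\tau > n_0} \frac{\E[w(S_\tau)]}{\tau} \quad \geq \quad \Big(1 - \frac{n_0}{n} - 3\eps - n^{-2}\Big) w(\OPT) \enspace . \qedhere
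\]
\end{proof}

\begin{lemma} \label{lem:thinning}
Suppose $\nu(S) \leq \abs{S}/k$ for all $S \subseteq Z$. If $Z'$ keeps each element of $Z$ independently with probability $1-\theta$, then $\E[\nu(Z')] \leq (1-\theta)^k\,\nu(Z)$.
\end{lemma}
\begin{proof}
Delete each element of $Z$ at an independent exponential time of rate $1$, and let $Z_t$ be the set remaining at time $t$. The non-coloops of $Z_t$ form a set of nullity $\nu(Z_t)$, so there are at least $k\,\nu(Z_t)$ of them. Deleting any one of them lowers the nullity by $1$. Hence $\frac{d}{dt}\E[\nu(Z_t)] \leq -k\E[\nu(Z_t)]$. Now take $e^{-t} = 1-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secretary}(a)]
Condition on the arrival order, which determines $Y$ and its class-$c$ part $Y_c$ for every $c$. Weight in $Y$ is lost in three ways.

Elements with no class have total weight at most $n 2^{-B} w^* \leq w(\OPT)/n$. Random discards cost at most $(B+1)\theta\, w(Y) = \eps\, w(Y)$ in expectation.

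The remaining loss comes from failed independence tests. The input to filter $c$ is $Z_c = Y_c \cup I_{c+1}$, where $I_{B+1} = \emptyset$. This set does not depend on the coins of filter $c$, and $\nu(Z_c) \leq \abs{Y_c}$ because $I_{c+1}$ is independent. The number of failed tests at filter $c$ equals the nullity of the part of $Z_c$ that survives its coins. Every subset of $Y$ satisfies the constraints, so Lemma~\ref{lem:thinning} applies. As $B+1 \leq 6\ln n$, we have $(1-\theta)^k \leq e^{-4/\eps} \leq \eps^2$. Thus at most $\eps^2\abs{Y_c}$ tests fail at filter $c$ in expectation.

For $c \geq 1$, each element of $Z_c$ weighs at most twice any element of $Y_c$, so these failures cost at most $2\eps^2 w(Y_c)$. For $c = 0$, they cost at most $\eps^2\abs{Y_0}\, w(\OPT)$. Over the random order, each arrival after step $n_0$ has class $0$ with probability at most $1/(n_0+1)$, so $\E[\abs{Y_0}] \leq 1/\eps$. Altogether,
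\[
\E[w(\ALG)] \quad \geq \quad (1-\eps-2\eps^2)\E[w(Y)] - (1/n+\eps)\, w(\OPT) \enspace ,
\]
and Lemma~\ref{lem:marking} finishes the proof.
\end{proof}

\section{From Algorithms to Constraints} \label{sec:converse}

This section proves Theorem~\ref{thm:secretary}(b). Fix an algorithm that is $(1-\eps)$-competitive for weights in $\{0,1,2\}$, and set
\[
\gamma = (10^{20}\eps\ln^2 n)^{1/11} \enspace , \qquad t = 10^{-7}\gamma^4/\ln n \enspace , \qquad \text{so that} \qquad \eps = 10^{-6}\gamma^3t^2 \enspace .
\]
We show that $\calM$ is $(1/\gamma)$-succinct. If $\gamma \geq 1$, the empty list of constraints suffices, so assume $\gamma < 1$.

Call a set $X$ \emph{overfull} if $\nu(X) > \gamma\abs{X}$. These are the sets that the constraints must exclude. Fix an integer $s$ for which there is an overfull set of size $s$. That set contains a circuit of some size $g \in [2,s]$, and such a circuit is a pair system with $m=1$ and $\abs{A} = g-2$. Corollary~\ref{cor:pairs} therefore gives $s \geq 1/(8\eps)$. In particular,
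\begin{equation} \label{eq:large}
ts \geq 10/\gamma \qquad \text{and} \qquad \gamma s/32 \geq 2/\gamma \enspace .
\end{equation}

\begin{proposition} \label{prop:cover}
There is a family $\calC_s$ of at most $n^{\gamma^2 s/64}$ sets such that every overfull $X$ of size $s$ has $\abs{X \cap C} \geq \rho(C) + \gamma s/16$ for some $C \in \calC_s$.
\end{proposition}

We build $\calC_s$ from the early decisions of the algorithm.

\begin{definition}[Test]
A \emph{seed} $\omega$ consists of the algorithm's coins, a uniform time $\tau_e \in [0,1]$ for each $e \in N$, and a uniform cutoff $\tau_* \in [0,t]$, all independent. Let $N_\omega = \{e : \tau_e < \tau_*\}$. For $v : N_\omega \to \{0,1,2\}$, feed $N_\omega$ to the algorithm in order of time, with weights $v$. The \emph{test} $T(\omega,v)$ is the set of all $e \notin N_\omega$ that would be rejected if they arrived next with weight $1$. We call $v$ \emph{sparse} if it has at most $4ts$ nonzero values.
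\end{definition}

Let $\calM_s = \{I \in \calM : \abs{I} \leq s\}$, which is a matroid. A set $T$ \emph{separates} $X$ from $I$ if $\abs{X \cap T} - \abs{I \cap T} \geq \gamma s/4$.

\begin{lemma} \label{lem:test}
Let $X$ be overfull of size $s$ and let $I \in \calM_s$. With probability at least $\gamma/8$ over $\omega$, there is a sparse $v$ such that $T(\omega,v)$ separates $X$ from $I$.
\end{lemma}
\begin{proof}
We use a random instance that interpolates between $I$ and $X$. Let $W = X \cup I$, so $\abs{W} \leq 2s$. Let $\beta = \gamma/4$, $J = \lceil 100/(\gamma t) \rceil$, and $\lambda = \beta/J \geq \gamma^2t/800$. Draw $p \in [0,1]$ uniformly, and then draw $(H,L)$ as in Lemma~\ref{lem:sprinkle} with
\[
a = (1-\beta)\big(p\one_X + (1-p)\one_I\big) \enspace , \qquad d = \lambda\one_W \enspace ,
\]
independently of $\omega$. Let $w$ be the weights of the instance $(H,L)$, let $v$ be their restriction to $N_\omega$, and let $T = T(\omega,v)$. Let $\chi_e$ be the indicator of $e \in \sigma(H-e)$.

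\emph{The span of $H$ distinguishes $X$ from $I$.} Fix the index $l$ of Lemma~\ref{lem:sprinkle}, and write $h_p = a + ld$. Then $\E[\chi_e \mid p,l] = \partial_eG(h_p)$. Integrating over $p$ gives
\[
(1-\beta)\E[\chi(X) - \chi(I) \mid l] \quad = \quad G(h_1) - G(h_0) \enspace .
\]
We have $h_1 \geq (1-\beta)\one_X$ and $h_0 \leq \one_I + \beta\one_{X \setminus I}$. By Fact~\ref{fact:derivatives}, $G(h_1) \geq \nu(X) - \beta s$ and $G(h_0) \leq \beta s$. Therefore
\begin{equation} \label{eq:interpolate}
\E[\chi(X) - \chi(I)] \quad \geq \quad \gamma s/2 \enspace .
\end{equation}

\emph{The test approximates the span.} Consider the full run of the algorithm on $(H,L)$, in the order of the times $\tau_e$. Since $w(\OPT) \leq 4s$, Lemmas~\ref{lem:mistakes} and~\ref{lem:sprinkle} show that it makes at most $4\eps s + 2\lambda s/J$ mistakes in expectation.

For $e \in W$, let $\psi_e$ indicate that the algorithm rejects $e$ when it is fed $N_\omega - e$ in order of time with weights $w$, followed by $e$ with weight $1$. In the full run, the event $\{e \in L,\ \tau_e \leq t\}$ has probability $\lambda t$. Conditioning on it makes $\tau_e$ uniform in $[0,t]$. It does not change the joint law of $p$, $l$, the coins, and the times and weights of the other elements, and these remain independent of $\tau_e$. So, conditioned on this event, $e$ is a mistake with probability exactly $\Pr[\psi_e \neq \chi_e]$. It follows that
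\[
\sum_{e \in W} \Pr[\psi_e \neq \chi_e] \quad \leq \quad \frac{4\eps s}{\lambda t} + \frac{2s}{Jt} \quad \leq \quad \frac{\gamma s}{50} + \frac{\gamma s}{50} \enspace .
\]
Moreover, $\psi_e$ is the indicator of $e \in T$ unless $e \in N_\omega$, and $\E[\abs{W \cap N_\omega}] \leq 2ts \leq \gamma s/50$. Together with~\eqref{eq:interpolate}, this gives $\E[\abs{X \cap T} - \abs{I \cap T}] \geq 0.44\gamma s$. The difference never exceeds $s$, so $T$ separates $X$ from $I$ with probability at least $0.19\gamma$.

\emph{The weights $v$ are usually sparse.} The support of $v$ lies in $\{e \in W : \tau_e \leq t\}$, whose size is binomial with mean at most $2ts$. By Chebyshev's inequality and~\eqref{eq:large}, $v$ fails to be sparse with probability at most $1/(2ts) \leq \gamma/20$. Since $0.19 - 0.05 \geq 1/8$, the lemma follows.
\end{proof}

\begin{lemma} \label{lem:family}
There is a family $\calT$ of at most $n^{13ts}$ sets such that every overfull $X$ of size $s$ is separated from every $I \in \calM_s$ by some $T \in \calT$.
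\end{lemma}
\begin{proof}
Draw $\lceil 16n/\gamma \rceil$ independent seeds, and let $\calT$ consist of their tests for all sparse $v$. By Lemma~\ref{lem:test}, a given pair $(X,I)$ is left unseparated with probability at most $e^{-2n}$. There are at most $4^n$ pairs, so some choice of seeds separates all of them. By~\eqref{eq:large}, $1/\gamma \leq n$, so there are at most $17n^2 \leq n^7 \leq n^{ts}$ seeds. Each has at most $(2n+1)^{4ts} \leq n^{12ts}$ sparse functions $v$.
\end{proof}

Because $\calT$ is small, it also separates $X$ from fractional independent sets.

\begin{lemma} \label{lem:fractional}
For every overfull $X$ of size $s$ and every $y \in P(\calM_s)$, some $T \in \calT$ has $\abs{X \cap T} - y(T) \geq \gamma s/8$.
\end{lemma}
\begin{proof}
Round $y$ to a random $I \in \calM_s$ by Theorem~\ref{thm:swap}. Since $y(T) \leq s$, Fact~\ref{fact:chernoff} gives
\[
\Pr\big[\abs{I \cap T} > y(T) + \gamma s/8\big] \quad \leq \quad e^{-\gamma^2 s/256}
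\]
for each $T$. As $\ln\abs{\calT} \leq 13 \cdot 10^{-7}\gamma^4 s < \gamma^2 s/256$, some outcome $I$ has $\abs{I \cap T} \leq y(T) + \gamma s/8$ for all $T \in \calT$. Take a test that separates $X$ from this $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $q = \lceil 2000\ln(n)/\gamma^2 \rceil$. For every $(T_1,\dots,T_q) \in \calT^q$ and $i \in [q]$, put into $\calC_s$ the set $C_i$ of elements that lie in at least $i$ of these $q$ tests. Then
\[
\abs{\calC_s} \quad \leq \quad q\, n^{13tsq} \quad \leq \quad n^{14tsq} \quad \leq \quad n^{\gamma^2 s/64} \enspace .
\]

Fix an overfull $X$ of size $s$. Consider the finite zero-sum game in which one player picks $T \in \calT$, the other picks $I \in \calM_s$, and the first receives $\abs{X \cap T} - \abs{I \cap T}$. By Lemma~\ref{lem:fractional} and the minimax theorem, there is a distribution on $\calT$ whose mean $f = \E[\one_T]$ satisfies $f(X) - f(I) \geq \gamma s/8$ for all $I \in \calM_s$.

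Draw $q$ tests independently from this distribution, and let $\hat f$ be the average of their indicator vectors. By Hoeffding's inequality, $\|\hat f - f\|_\infty > \gamma/32$ with probability at most $2n\exp(-q\gamma^2/512) < 1$. Hence for some $q$ tests we have $\hat f(X) - \hat f(I) \geq \gamma s/16$ for all $I \in \calM_s$.

For these tests, $\hat f = \frac{1}{q}\sum_i \one_{C_i}$ and $C_q \subseteq \dots \subseteq C_1$. Extending an independent set greedily along this chain gives $I \in \calM_s$ with $\abs{I \cap C_i} = \min\{\rho(C_i), s\}$ for all $i$. So some $i$ satisfies
\[
\abs{X \cap C_i} \quad \geq \quad \min\{\rho(C_i), s\} + \gamma s/16 \enspace .
\]
The left side is at most $s$, so the minimum equals $\rho(C_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secretary}(b)]
For each size $s$ of an overfull set and each $C \in \calC_s$, list the constraint $(C,\ \rho(C) + \gamma s/32)$. By Proposition~\ref{prop:cover}, every overfull set violates a constraint, which is property (ii) for $k = 1/\gamma$. By~\eqref{eq:large}, all capacities are at least $2k$. For $b \geq 2k$, a constraint of capacity at most $b$ comes from some $s \leq \min\{n, 32b/\gamma\}$. There are at most $n \cdot n^{\gamma b/2} \leq n^{b/k}$ such constraints, which is property (i).
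\end{proof}

\begin{remark}
Combining the two parts of Theorem~\ref{thm:secretary} shows that two nonzero weights capture the near-optimal regime. If any algorithm is $(1-\eps)$-competitive on $\calM$ for weights in $\{0,1,2\}$, then Algorithm~\ref{alg:main}, with a suitable list of constraints, is $(1-O((\eps\log^{13} n)^{1/22}))$-competitive on $\calM$ for all weights.
\end{remark}

\section{Prophet Inequalities} \label{sec:prophet}

The hardness half of Theorem~\ref{thm:prophet} is Corollary~\ref{cor:pairs}. For the algorithm, put $\eps = \pi(\calM)^{1/6}$. We may assume $0 < \eps \leq 1/2$, since $\pi(\calM) = 0$ means that $\calM$ has no circuits. The main step shows that independent rounding creates very few dependencies.

\begin{proposition} \label{prop:rounding}
Let $S \subseteq N$ have rank $r \geq 1$, let $\calM'$ be a minor of the restriction $\calM|S$, and let $G$ be the expected nullity in $\calM'$. Then $G((1-\eps)z) = O(\eps^2 r)$ for all $z \in P(\calM')$.
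\end{proposition}

Until the end of its proof, ranks and spans refer to $\calM'$. Let $J = \lceil \eps^{-5/2} \rceil$, $\lambda = \eps/J$, and $D = 3\eps^{5/2}r$. Let $\theta$ be uniform in $\{1-\eps+l\lambda : l = 0,\dots,J-1\}$, and define
\[
\widetilde G(z) = \E_\theta[G(\theta z)] \enspace , \qquad V(z) = \sum_i z_i(1-z_i) \enspace , \qquad \phi(V) = 2D\ln(1+V/D) \enspace .
\]
Let $c_i(z)$ be the probability that $i$ is parallel to some element in $\calM'/(R(\theta z) - i)$. We first show that small pair density makes these probabilities small on average. We then show that they would be large at a maximizer of $\widetilde G - \phi \circ V$, unless that maximizer is nearly integral.

\begin{lemma} \label{lem:critical}
$\sum_i z_i\,c_i(z) \leq D$ for all $z \in P(\calM')$.
\end{lemma}
\begin{proof}
Draw $(H,L)$ as in Lemma~\ref{lem:sprinkle} with $a = (1-\eps)z$ and $d = \lambda z$, so that $H$ is distributed as $R(\theta z)$. Let $Q$ be the set of $i \in L$ that are parallel to some element in $\calM'/H$. The event $i \in L$ has probability $\lambda z_i$ and is independent of $H-i$, so $\E[\abs{Q}] = \lambda\sum_i z_i\,c_i(z)$.

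No element of $Q$ lies in $\sigma(H)$. Hence the elements of $Q' = Q \setminus \Delta(H,L)$ are coloops of $H \cup L$, and $Q'$ is independent in $\calM'/H$. Its elements lie in distinct parallel classes, so choosing a partner for each gives disjoint pairs. Let $A$ be a basis, in $\calM$, of the union of $H$ with the set contracted to form $\calM'$. If $Q' \neq \emptyset$, then $A$ and these pairs form a pair system with $\abs{A} + \abs{Q'} \leq r$. Thus $\abs{Q'} \leq \eps^6 r$. By Lemma~\ref{lem:sprinkle},
\[
\sum_i z_i\,c_i(z) \quad \leq \quad \frac{\eps^6 r + \lambda r/J}{\lambda} \quad = \quad \eps^5 J r + \frac{r}{J} \quad \leq \quad D \enspace . \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:maximizer}
If $z$ maximizes $\Psi = \widetilde G - \phi \circ V$ over the base polytope of $\calM'$, then $V(z) \leq D$.
\end{lemma}
\begin{proof}
Call a set $F$ \emph{tight} if $z(F) = \rho(F)$. The ground set and the empty set are tight, and tight sets are closed under union and intersection. Put $i$ and $j$ in the same \emph{block} if they lie in the same tight sets. The block of $i$ is the smallest tight set containing $i$, minus its intersection with the largest tight set avoiding $i$. Hence $z(K)$ is an integer for every block $K$.

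Let $i \neq j$ lie in the same block. Then $z$ can move a little in both directions along $\one_{\{i\}} - \one_{\{j\}}$ without leaving the base polytope. Along this line, $\widetilde G$ has second derivative $-2\partial_i\partial_j\widetilde G$, and $V$ has second derivative $-4$. Since $\phi$ is concave, $\phi \circ V$ has second derivative at most $-4\phi'(V)$. The second derivative of $\Psi$ at a maximum is at most $0$, so
\[
2\phi'(V(z)) \quad \leq \quad \partial_i\partial_j\widetilde G(z) \quad \leq \quad \E_\theta\big[(\partial_i\partial_j G)(\theta z)\big] \enspace .
\]
By Fact~\ref{fact:derivatives}, the right side is the probability that $i$ and $j$ are parallel in $\calM'/(R(\theta z)-i-j)$. Given that event, $j \notin R(\theta z)$ with probability at least $1-z_j$. Therefore
\begin{equation} \label{eq:critical}
c_i(z) \quad \geq \quad 2(1-z_j)\,\phi'(V(z)) \enspace .
\end{equation}

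In each block $K$, choose $j$ with the smallest $z_j$. By~\eqref{eq:critical}, $z_i\,c_i(z) \geq 2z_i(1-z_i)\,\phi'(V(z))$ for all $i \in K-j$. The integer random variable $\abs{R(z) \cap (K-j)}$ has mean $z(K) - z_j$, where $z(K)$ is an integer, so its variance is at least $z_j(1-z_j)$. That is, $\sum_{i \in K-j} z_i(1-z_i) \geq z_j(1-z_j)$. The elements of $K-j$ thus carry at least half of the contribution of $K$ to $V(z)$. Summing over blocks and applying Lemma~\ref{lem:critical},
\[
D \quad \geq \quad V(z)\,\phi'(V(z)) \quad = \quad \frac{2D\,V(z)}{D+V(z)} \enspace ,
\]
which rearranges to $V(z) \leq D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rounding}]
As $G$ is nondecreasing, we may assume that $z$ lies in the base polytope. Let $z^*$ maximize $\Psi$ there, and let $I$ be a random basis with marginals $z^*$, independent of $R(z^*)$. By Lemma~\ref{lem:maximizer},
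\[
\Psi(z^*) \quad \leq \quad G(z^*) \quad \leq \quad \E[\abs{R(z^*) \setminus I}] \quad = \quad V(z^*) \quad \leq \quad D \enspace .
\]
Since $V(z) \leq r$, it follows that
\[
G((1-\eps)z) \quad \leq \quad \widetilde G(z) \quad \leq \quad D + \phi(r) \quad = \quad O\big(\eps^{5/2}\log(1/\eps)\, r\big) \quad = \quad O(\eps^2 r) \enspace . \qedhere
\]
\end{proof}

Proposition~\ref{prop:rounding} counts dependencies without regard to weight. To handle weights, we split $\calM$ along a chain that shields the most valuable parts from the rest.

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Let $x_e = \Pr[e \in \OPT]$, so that $x \in P(\calM)$. Call $e$ \emph{active} if its weight lies in the top $x_e$ quantile of its distribution, with ties broken at random. Let $u_e$ be the expectation of the weight of $e$ times the indicator that $e$ is active. Then $u(N) \geq \E[w(\OPT)]$. Discard the elements with $u_e = 0$, and write $N$ for the rest.

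For $j \in \mathbb{Z}$, let $z^j = (1-\eps)x + 2^{-j}u$, and let $S_j$ be the inclusion-wise largest maximizer of the supermodular function $f_j(S) = z^j(S) - \rho(S)$. We have $S_{j+1} \subseteq S_j$, because
\[
f_j(S_j \cup S_{j+1}) - f_j(S_j) \;\geq\; f_j(S_{j+1}) - f_j(S_j \cap S_{j+1}) \;\geq\; f_{j+1}(S_{j+1}) - f_{j+1}(S_j \cap S_{j+1}) \;\geq\; 0 \enspace .
\]
Also $S_j = \emptyset$ for large $j$, and $S_j = N$ for very negative $j$. So the layers $N_j = S_j \setminus S_{j+1}$ partition $N$. Let $\calM_j = (\calM|S_j)/S_{j+1}$, a matroid on $N_j$.

The algorithm \emph{keeps} each active element independently with probability $(1-\eps)^2$. It accepts a kept element of $N_j$ whenever the accepted part of $N_j$ remains independent in $\calM_j$. A union of independent sets of the minors $\calM_j$ is independent in $\calM$, so the algorithm is feasible.

The kept set is distributed as $R(y)$ for $y = (1-\eps)^2x$. For $e \in N_j$, let $b_e$ be the probability that the other kept elements of $N_j$ span $e$ in $\calM_j$. If $e$ is kept and is not so spanned, it is accepted in every arrival order. Being spanned is independent of the weight and coins of $e$, so
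\begin{equation} \label{eq:prophet}
\E[w(\ALG)] \quad \geq \quad (1-\eps)^2\sum_e u_e(1-b_e) \enspace .
\end{equation}

It remains to bound $\sum_e u_eb_e$. For $F \subseteq N_j$, optimality of $S_{j+1}$ gives $z^{j+1}(F) \leq \rho(F \cup S_{j+1}) - \rho(S_{j+1})$. So the restriction of $z^{j+1}$ to $N_j$ lies in $P(\calM_j)$. Let $G_j$ be the expected nullity in $\calM_j$, evaluated on vectors restricted to $N_j$. Then $b_e = \partial_eG_j(y)$, and $(1-\eps)z^{j+1} = y + (1-\eps)2^{-j-1}u$. Since $G_j$ is non-negative with nondecreasing gradient, Proposition~\ref{prop:rounding} yields
\begin{equation} \label{eq:layer}
(1-\eps)\,2^{-j-1}\sum_{e \in N_j} u_eb_e \quad \leq \quad G_j\big((1-\eps)z^{j+1}\big) \quad = \quad O(\eps^2\rho(S_j)) \enspace .
\end{equation}

Optimality of $S_l$ gives $\rho(S_l) - \rho(S_{l+1}) \leq z^l(N_l)$. Summing over $l \geq j$ and using $x(S_j) \leq \rho(S_j)$, we get $\eps\rho(S_j) \leq \sum_{l \geq j} 2^{-l}u(N_l)$. Hence $\sum_j 2^j\rho(S_j) \leq 2u(N)/\eps$. By~\eqref{eq:layer}, $\sum_e u_eb_e = O(\eps)\,u(N)$, and~\eqref{eq:prophet} gives $\E[w(\ALG)] \geq (1-O(\eps))\E[w(\OPT)]$.
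\end{proof}

\begin{remark}
The $k$-fold union of a loopless matroid with rank function $\rho_0$ has pair density at most $1/k$. Its rank function is $\rho(U) = \min_{F \subseteq U}(k\rho_0(F) + \abs{U \setminus F})$. For a minimizer $F$, the elements of $U \setminus F$ are coloops of $U$, so every union of circuits has rank divisible by $k$. In a pair system, let $U_i$ be the union of the circuits in $A+e_l+f_l$ over $l \leq i$. The ranks of $U_1, \dots, U_m$ are positive and strictly increasing, so $\abs{A}+m \geq km$.
\end{remark}

\section{Separating the Two Problems} \label{sec:separation}

The construction uses an error-correcting code to hide an overloaded flat from the early arrivals. The distance of the code keeps the pair density small.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $d$ be large and $\ell = 20d$. At most $2^{0.47\ell}$ vectors in $\mathbb{F}_2^\ell$ have Hamming weight at most $2d$. Each nonzero one lies in a uniformly random subspace of dimension $\ell/2$ with probability at most $2^{-\ell/2}$. So there is a linear code $\Gamma$ of dimension $\ell/2$ such that both $\Gamma$ and its dual have minimum distance above $2d$. By the dual distance, any $2d$ coordinates of a uniformly random codeword are independent uniform bits.

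Let $N = [\ell] \times \mathbb{F}_2$, so $n = 40d$. For $c \in \Gamma$ let $F_c = \{(i,c_i) : i \in [\ell]\}$, and define
\[
\calM \quad = \quad \{S \subseteq N : \abs{S} \leq \ell, \text{ and } \abs{S \cap F_c} \leq \ell-d \text{ for all } c \in \Gamma\} \enspace .
\]
Say that $S \in \calM$ \emph{fills} $F_c$ if $\abs{S \cap F_c} = \ell-d$. Distinct sets $F_c$ share at most $\ell-2d$ elements, so a set that fills two of them has size $\ell$.

\emph{$\calM$ is a matroid.} Let $S,S' \in \calM$ with $\abs{S} < \abs{S'}$. Then $S$ fills at most one $F_c$. If it fills none, any element of $S' \setminus S$ can be added to it. If it fills $F_c$, then $\abs{S' \setminus F_c} > \abs{S \setminus F_c}$, and any element of $S' \setminus (S \cup F_c)$ can be added.

\emph{The pair density is small.} Take a pair system. Since $A+e_1+f_1$ is dependent, $\abs{A} \geq \ell-d-1$. Suppose $m \geq 2$. Then the dependent set $A+e_i+f_i$ has at most $\ell$ elements, so it exceeds the capacity of some $F_{c^i}$. Both $A+e_i$ and $A+f_i$ are independent, so $e_i \in F_{c^i}$ and $A+e_i$ fills $F_{c^i}$. Independence of $A+e_1+e_2$ forces $c^1 \neq c^2$. This set therefore has size $\ell$, and $m = 2$. In all cases $m/(\abs{A}+m) \leq 2/(19d) \leq 5/n$.

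\emph{The secretary problem is hard.} Draw $c \in \Gamma$ uniformly. Let $\xi \in \mathbb{F}_2^\ell$ be zero on the first $\ell-d$ coordinates and independently uniform on the last $d$. Use the instance $(H,L)$ with
\[
H = \{(i,c_i) : i \leq \ell-d\} \enspace , \qquad L = \{(i,c_i+\xi_i) : i > \ell-d\} \enspace .
\]
The set $H$ is independent and fills $F_c$, so it spans $F_c$. The set $H \cup (L \setminus F_c)$ is independent, since it meets every other $F_{c'}$ in at most $(\ell-2d)+d$ elements. Hence $\Delta(H,L) = \emptyset$, and the element of $L$ at coordinate $i$ lies in $\sigma(H)$ if and only if $\xi_i = 0$.

Condition on the arrival order and the algorithm's coins. The weights of the first $2d$ arrivals are determined by at most $2d$ coordinates of $c+\xi$. These coordinates are uniform whatever $\xi$ is, so they are independent of $\xi$. Each element of $L$ among these arrivals is therefore a mistake with probability $1/2$. The expected number of such elements is $d \cdot 2d/n = d/20$. By Lemma~\ref{lem:mistakes}, $\E[w(\OPT) - w(\ALG)] \geq d/40$. Since $w(\OPT) \leq 39d$, no algorithm is $(1-1/1600)$-competitive.
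\end{proof}

\begin{remark} \label{rem:padding}
Add coloops to this matroid until it has $n = 2^\ell$ elements. It is then described exactly by $2^{\ell/2}+1 \leq n$ constraints of capacity at least $0.95\log_2 n$, so it is $(0.95\log_2 n)$-succinct. It remains hard, because arrivals of weight $0$ can be simulated. Thus the ratio in Theorem~\ref{thm:secretary}(a) cannot be replaced by a function of $k$ alone that tends to $1$.
\end{remark}

\end{document}
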